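\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\brac}[1]{\left(#1\right)}
\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}

\begin{document}

\title{A Complemented Log-Convex Density Theorem\\ and its Critical Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The isoperimetric problem is solved on Euclidean space $\Real^n$ equipped with a measure $\mu=w(\abs{x})dx$ for which $w$ is log-convex and $r^{n+1}w(r)$ is non-increasing: for every volume, the unique minimizer is the complement of a centered ball. This is the counterpart, for densities which explode at the origin, of the Log-Convex Density Conjecture proved by Chambers. Both hypotheses are optimal. Log-convexity is precisely the condition for the stability of centered spheres, and the conclusion fails if $n+1$ is replaced by any smaller exponent. The earlier results of Howe and of Milman--Rotem require the log-convexity of $r^{n-1}w(r)$. The theorem extends to convex cones carrying a concave homogeneous weight, and yields a sharp complemented Brunn--Minkowski inequality. Among radial probability densities which eventually decay at least at the critical rate, we also characterize those whose isoperimetric minimizers of small measure are complements of balls.
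\end{abstract}

\section{Introduction}

When $\Real^n$, $n\geq2$, is endowed with a radial density $w(\abs{x})$, every centered sphere is a critical point of the weighted perimeter under a volume constraint. Rosales, Ca\~nete, Bayle and Morgan \cite{RCBM} computed that the sphere of radius $r$ is stable if and only if $(\log w)''(r)\geq0$. The basic question in the subject is whether stability of all these spheres makes them global minimizers. For increasing densities this was conjectured by Brakke and confirmed by Chambers \cite{Chambers}. The purpose of this work is to answer the question in the ``complemented'' regime studied by Milman and Rotem \cite{MR}, where the mass is infinite near the origin and finite near infinity, so that the candidate minimizers are complements of balls.

Let us fix some notation. We write $B_R$ for the open Euclidean ball of radius $R$ about the origin. Given a measure $\mu$ with a continuous positive density on $\Sigma\setminus\set{0}$, where $\Sigma\subset\Real^n$ is an open cone, the perimeter of a Borel set $C\subset\Sigma$ is:
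\[
P(C):=\inf\Big\{\liminf_{j\to\infty}\int\abs{\nabla f_j}d\mu\Big\}~.
\]
The infimum is over locally Lipschitz $f_j:\Sigma\setminus\set{0}\to[0,1]$ which converge to $1_C$ in $L^1(\mu)$ on every annulus. For smooth $C$ this is the weighted area of $\partial C\cap\Sigma$. Sets are identified up to null-sets. The function $I$ is defined by:
\[
I(\mu(\Sigma\setminus B_R))=P(\Sigma\setminus B_R)\qquad\forall R>0~.
\]

Two known results form the background to ours.

\begin{thm}[Chambers \cite{Chambers}]\label{thm:chambers}
Let $\mu=w(\abs{x})dx$ on $\Real^n$, where $\log w$ is a smooth, even and convex function on $\Real$. Then centered balls are isoperimetric minimizers.
\end{thm}

\begin{thm}[Howe \cite{Howe}, Milman--Rotem \cite{MR}]\label{thm:HMR}
Let $\mu=w(\abs{x})dx$ on $\Real^n$, where $r^{n-1}w(r)$ is positive and log-convex on $(0,\infty)$, integrable at infinity and non-integrable at the origin. Then complements of centered balls are isoperimetric minimizers.
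\end{thm}

The hypothesis of Theorem \ref{thm:HMR} reads $r^2(\log w)''\geq n-1$, whereas stability only asks for $r^2(\log w)''\geq0$. The stronger hypothesis says that $I$ is convex. It allows one to solve the problem on each ray and then apply Jensen's inequality, discarding the angular part of the perimeter. In between the two conditions $I$ fails to be convex, and this method is not available.

\subsection{Log-Convex Densities - Euclidean Space}

Our main result reaches the stability threshold.

\begin{thm}\label{thm:main}
Let $\mu=w(\abs{x})dx$ on $\Real^n$, where $w\in C^2(0,\infty)$ is positive and log-convex, and $r^{n+1}w(r)$ is non-increasing. Then for any Borel set $C$ with $0<\mu(C)<\infty$:
\[
P(C)\geq I(\mu(C))~,
\]
with equality if and only if $C$ is the complement of a centered ball.
\end{thm}

Since minimizers are stable, it follows that when $r^{n+1}w$ is non-increasing, complements of balls are minimizers for all volumes \emph{if and only if} $w$ is log-convex. One might expect the integrability exponent $n$ in place of $n+1$, but this is not the case:

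\begin{thm}\label{thm:sharp}
For every $n\geq2$ and $\beta\in(n,n+1)$ there is a positive log-convex $w\in C^2(0,\infty)$, with $r^\beta w(r)$ non-increasing, for which the complement of some centered ball is not an isoperimetric minimizer.
\end{thm}

Theorem \ref{thm:main} applies for instance to $w=(\sinh r)^{-\beta}$ with $\beta\geq n+1$, which is not covered by Theorem \ref{thm:HMR} in any dimension. It also applies to the L\'evy density $w=r^{-\nu}K_\nu(r)$, $\nu=\frac{n+\sigma}{2}$, of the relativistic stable process of index $\sigma\in[1,2)$. Indeed, this $w$ is a Laplace transform and $r^\nu K_\nu$ decreases, while $r^{n-1}w$ is not log-convex when $n>\sigma+3$. The critical index $\sigma=1$ corresponds to the kernel of $\sqrt{1-\Delta}$.

For pure power weights, complements of balls were identified as minimizers in \cite{DHHT,MR,ABCMP}; see also the recent \cite{BS}. We note that inversion does not reduce Theorem \ref{thm:main} to Theorem \ref{thm:chambers}, as it produces different weights for the volume and the perimeter.

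\subsection{Log-Convex Densities - Convex Cones}

We will in fact prove a more general statement. Let $\Sigma\subset\Real^n$ be an open convex cone, possibly all of $\Real^n$, and let $N\in[n,\infty)$. We call $w_0:\Sigma\to(0,\infty)$ a \emph{concave weight of dimension $N$} if either $N=n$ and $w_0$ is constant, or $N>n$ and $w_0^{1/(N-n)}$ is concave and homogeneous of degree one. These are the weights of Cabr\'e, Ros-Oton and Serra \cite{CRS}, treated in \cite{MR} by means of the Borell--Brascamp--Lieb inequality. To a positive $w\in C^2(0,\infty)$ we associate:
\[
Y:=-r(\log w)'~,\qquad\gamma:=r^2(\log w)''~.
\]

\begin{thm}\label{thm:cone}
Let $\mu=w_0(x)w(\abs{x})dx$ on $\Sigma$, where $w_0$ is a concave weight of dimension $N$. Assume that $r^{N-1}w$ is integrable at infinity and non-integrable at the origin, and that:
\begin{equation}\label{eq:H}
Y>N-1~,\qquad\gamma\geq\max(0,N+1-Y)\qquad\text{on }(0,\infty)~.
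\end{equation}
Then $P(C)\geq I(\mu(C))$ for any Borel set $C\subset\Sigma$ with $0<\mu(C)<\infty$, with equality if and only if $C=\Sigma\setminus B_R$ for some $R>0$.
\end{thm}

Theorem \ref{thm:main} is the case $\Sigma=\Real^n$ and $Y\geq n+1$. Given $Y>N-1$, the second condition in (\ref{eq:H}) always holds when $\gamma\geq2$. So at any rate of decay, the requirement $\gamma\geq n-1$ of Theorem \ref{thm:HMR} may be replaced by a dimension-free one.

Milman and Rotem proved Theorem \ref{thm:HMR} for arbitrary norms and arbitrary angular weights. Our results concern the Euclidean norm only, and some restriction on the angular weight is unavoidable (see Remark \ref{rem:weights}).

\subsection{Probability Densities}

For sets of small measure, only the behavior of the density at infinity matters.

\begin{thm}\label{thm:tails}
Let $\mu=w(\abs{x})dx$ on $\Real^n$, where $w$ is positive and continuous on $[0,\infty)$. Assume that for large $r$, $w$ is $C^2$ and $r^{n+1}w$ is non-increasing. The following are equivalent:
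\begin{enumerate}
\item $w$ is log-convex near infinity.
\item $\Real^n\setminus B_R$ is an isoperimetric minimizer for all large $R$.
\item $\Real^n\setminus B_R$ is the unique minimizer of its measure for all large $R$.
\end{enumerate}
\end{thm}

Thus for $w=e^{-r^p}$, $p>0$, the minimizers of small measure are complements of balls exactly when $p\leq1$. This may be compared with the work of Kolesnikov and Zhdanov \cite{KZ}, who treated large balls for increasing densities and studied planar exponential power laws numerically. We do not determine the minimizers of intermediate measure for such probability densities.

\medskip

The proof of Theorem \ref{thm:cone} begins with spherical symmetrization and the equation of the generating curve, as in \cite{KZ,Chambers} (Section \ref{sec:reduction}). We then show that a non-spherical boundary curve would have to be a radial graph (Section \ref{sec:graph}), and that no such graph exists (Section \ref{sec:rigidity}). The same two-step scheme is used by Fan, Li and Zhang \cite{FLZ} in their recent solution of the problem with two power weights, where the steps rest on stability and on a Bochner identity. Here both steps use only the first variation. The main point is a lower barrier for the difference of the two principal curvatures. Section \ref{sec:sharp} is devoted to optimality, and Section \ref{sec:apps} to Theorem \ref{thm:tails} and to the Brunn--Minkowski form of our inequality.

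\begin{rem}\label{rem:minkowski}
The boundary measure used in \cite{MR} is the inner Minkowski content:
\[
\mu^-(C)=\liminf_{\delta\to0}\tfrac1\delta\,\mu\big(C\cap((\Sigma\setminus C)+B_\delta)\big)~.
\]
The functions $\min(1,\mathrm{dist}(\cdot,\Sigma\setminus C)/\delta)$ show that $\mu^-(C)\geq P(C)$, and the two notions agree on complements of balls. Hence our inequalities and their equality cases hold for $\mu^-$ as well.
\end{rem}

\section{Reduction to a Planar Problem}\label{sec:reduction}

In Sections \ref{sec:reduction}--\ref{sec:rigidity} we work under the assumptions of Theorem \ref{thm:cone}, and set $d:=N-1\geq1$. We normalize $w_0$ so that $\eta:=w_0(\theta)d\theta$ is a probability measure on $M:=\Sigma\cap S^{n-1}$. We use the variable $t=\log r$, and denote:
\[
a(t):=r^dw(r)~,\qquad b(t):=e^ta(t)~,\qquad\Phi(R):=\mu(\Sigma\setminus B_R)=\int_{\log R}^\infty b\,dt~.
\]
Thus $I(\Phi(e^t))=a(t)$. Writing $t$-derivatives as subscripts, we have:
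\begin{equation}\label{eq:Yt}
a_t=-(Y-d)a~,\qquad Y_t=Y-\gamma~.
\end{equation}
In particular $a$ is strictly decreasing and $I$ is strictly increasing. Since $b$ is not integrable at $-\infty$, we also have $a(-\infty)=\infty$.

\subsection{Symmetrization}

For $\phi\in[0,\pi]$ put:
\[
\Omega(\phi):=\int_0^\phi\sin^{d-1}\psi\,d\psi~,\qquad U:=\Omega/\Omega(\pi)~.
\]
Let $J:=U'\circ U^{-1}$ on $(0,1)$ and $J(0)=J(1)=0$. The function $J$ is concave and lower semi-continuous, and $J(u)\geq c_d\,u$ on $[0,1/2]$ for some $c_d>0$.

\begin{lem}[L\'evy--Gromov]\label{lem:LG}
If $f_j$ are locally Lipschitz on $M$ and $f_j\to1_D$ in $L^1(\eta)$, then $\liminf_j\int\abs{\nabla f_j}d\eta\geq J(\eta(D))$. The same holds on $((0,\pi),U'(\phi)d\phi)$.
\end{lem}
\begin{proof}
When $d=1$ the space is the circle or an arc of length at most $\pi$, with the uniform measure, and the claim is clear. When $d>1$, the stated inequality is known on every compact convex weighted manifold of total mass one which satisfies the curvature-dimension condition $CD(d-1,d)$, and in particular on the model interval; see \cite{Gromov,Bayle,Milman}, and \cite{CM} for the formulation in terms of perimeter.

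If $N=n$ the condition is that of the round sphere. If $N>n$ and $h=w_0^{1/(N-n)}$ is smooth, concavity and homogeneity give $\nabla^2h+hg\leq0$ on $(M,g)$. Therefore the generalized Ricci tensor satisfies $(n-2)g-(N-n)\nabla^2h/h\geq(d-1)g$, as required.

In general, when $\Sigma\neq\Real^n$, restrict to a smooth compact convex $M'\subset M$ and average $h$ over rotations close to the identity. This preserves concavity and homogeneity on the cone over $M'$, and changes the density by a factor tending uniformly to $1$. It remains to let $M'$ exhaust $M$.
\end{proof}

For a measurable $u:\Real\to[0,1]$ define:
\[
\VV(u):=\int bu\,dt~,\qquad\PP(u):=\sup\int\brac{\zeta_1J(u)-\zeta_2'u}dt~,
\]
where the supremum is over $\zeta_1,\zeta_2\in C^1_c(\Real)$ with $\zeta_1\geq0$ and $\zeta_1^2+\zeta_2^2\leq a^2$. The functional $\PP$ is lower semi-continuous in $L^1_{loc}$. When $\PP(u)<\infty$, $u$ is locally of bounded variation, and $\PP(u)$ is the total variation of the vector measure $a\cdot(J(u)dt,Du)$. We then always take $u$ right-continuous.

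\begin{lem}\label{lem:sym}
Given $C\subset\Sigma$, let $u_C(t):=\eta\set{\theta\,;\,e^t\theta\in C}$. Then $\mu(C)=\VV(u_C)$ and $P(C)\geq\PP(u_C)$.
\end{lem}
\begin{proof}
The first assertion is integration in polar coordinates. For $f_j$ as in the definition of $P(C)$ and $\zeta_1,\zeta_2$ as above:
\[
\int\abs{\nabla f_j}d\mu=\iint a\sqrt{\abs{\nabla_\theta f_j}^2+(\partial_tf_j)^2}\,d\eta\,dt\geq\iint\brac{\zeta_1\abs{\nabla_\theta f_j}-\zeta_2'f_j}d\eta\,dt~.
\]
Along a subsequence, $f_j(t,\cdot)$ converges in $L^1(\eta)$ for almost every $t$. We conclude by Fatou's lemma and Lemma \ref{lem:LG}.
\end{proof}

If $u_C$ is the indicator of a right half-line then $C$ is the complement of a ball. So Theorem \ref{thm:cone} is a consequence of the following:

\begin{prop}\label{prop:1D}
For every $R>0$, the function $1_{[\log R,\infty)}$ is the unique minimizer of $\PP$ under the constraint $\VV=\Phi(R)$.
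\end{prop}

\subsection{Existence and first variation}

Fix $v=\Phi(R)$. The above indicator has $\PP=I(v)$.

\begin{lem}\label{lem:exist}
The minimum of $\PP$ on $\set{\VV=v}$ is attained, and any minimizer satisfies $u(-\infty)=0$.
\end{lem}
\begin{proof}
Let $\VV(u)=v$ and $\PP(u)\leq I(v)$. The variation of $u$ on $(-\infty,t]$ is at most $I(v)/a(t)$. Hence $u(-\infty)$ exists, and it vanishes since $\VV(u)<\infty$. It follows that $u\leq I(v)/a$. So whenever $a(\tau)\geq2I(v)$, we have $u\leq1/2$ on $(-\infty,\tau]$, and:
\[
\int_{-\infty}^\tau bu\,dt\leq\frac{e^\tau}{c_d}\int aJ(u)\,dt\leq\frac{e^\tau I(v)}{c_d}~.
\]
Since $b$ is integrable at $+\infty$, a minimizing sequence loses no mass at either end. Local $BV$ compactness and lower semi-continuity conclude the proof.
\end{proof}

From now on $u$ denotes a minimizer. On the strip $S:=\Real\times(0,\pi)$, weight length by $a(t)U'(\phi)$ and area by $b(t)U'(\phi)$, and consider the subgraph:
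\[
E:=\set{(t,\phi)\in S\,;\,U(\phi)<u(t)}~.
\]
In the variable $y=U(\phi)$ the weighted length element is $a\sqrt{J(y)^2dt^2+dy^2}$, so $E$ has weighted area $v$ and weighted perimeter $\PP(u)$ in $S$. The proof of Lemma \ref{lem:sym} applies on $S$, and shows that $E$ minimizes weighted perimeter among all subsets of $S$ of the same weighted area.

Both weights are positive and $C^2$ in $S$. By the standard regularity theory \cite{Morgan,Maggi}, $\partial E\cap S$ is a locally finite union of disjoint, properly embedded $C^3$ curves, and there is a constant $\Lambda$ so that the first variation of perimeter is $\Lambda$ times that of area.

Write the unit tangent of such a curve as $(\dot t,\dot\phi)=(\sin\alpha,\cos\alpha)$, oriented so that $(\cos\alpha,-\sin\alpha)$ points into $E$. As $E$ is a subgraph, $\alpha\in[0,\pi]$. We abbreviate:
\[
s:=\sin\alpha~,\qquad c:=\cos\alpha~,\qquad L:=\Lambda e^t~.
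\]
The Euler--Lagrange equation is then:
\begin{equation}\label{eq:EL}
\dot\alpha=L-(Y-d)c-(d-1)s\cot\phi~.
\end{equation}

If $\alpha\in\set{0,\pi}$ at some point, then $\dot\alpha=0$ there, and by uniqueness for (\ref{eq:EL}) the curve is a segment $\set{t=\text{const}}$, which represents a centered sphere. We call all other components \emph{non-spherical}. On these $s>0$, so each of them is the graph of $\phi=U^{-1}(u(t))$ over an interval $(t_0,t_1)$, with:
\[
\phi_t=c/s~,\qquad c_t=-\dot\alpha~.
\]
At a finite end-point of this interval, $\phi$ tends to $0$ or to $\pi$.

\begin{lem}\label{lem:basic}
We have $\Lambda\geq0$. Moreover, on a non-spherical component:
\begin{equation}\label{eq:BC}
s\sin^{d-1}\phi\to0\qquad\text{as }t\downarrow t_0\text{, and also as }t\uparrow t_1\text{ if }t_1<\infty~.
\end{equation}
\end{lem}
\begin{proof}
Given $\lambda\in(0,1)$, define the diffeomorphism $t\mapsto\tilde t>t$ of $\Real$ by $\Phi(e^{\tilde t})=\lambda\Phi(e^t)$. Then $a(\tilde t)\leq a(t)$ and $a(\tilde t)d\tilde t=\lambda e^{t-\tilde t}a(t)dt\leq a(t)dt$. So transporting a function by this map multiplies $\VV$ by $\lambda$ and does not increase $\PP$. If $\Lambda<0$, a small variation of $E$ would increase the area and decrease the perimeter, and restoring the area in the above manner would contradict minimality.

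When $d>1$, (\ref{eq:BC}) holds since $\sin\phi\to0$; if $t_0=-\infty$ this follows from $u(-\infty)=0$. When $d=1$, $t_0$ is finite, since $\frac1\pi\int_{t_0}^{t_1}a\,dt\leq\PP(u)$. The union of $E$ and its reflection is then a minimizer on the cylinder $\Real\times(\Real/2\pi\mathbb{Z})$, by Lemma \ref{lem:sym} with $M=S^1$. Its boundary is therefore embedded, $C^1$ and symmetric. Hence our curve meets the edges of $S$ orthogonally, which is (\ref{eq:BC}).
\end{proof}

\section{Non-Spherical Components are Radial Graphs}\label{sec:graph}

\begin{prop}\label{prop:graph}
Consider a non-spherical component on which $\phi\to0$ as $t\downarrow t_0$. Then $t_0$ and $t_1$ are finite, $\alpha\in(0,\pi/2)$ throughout, and $\phi\to\pi$ as $t\uparrow t_1$.
\end{prop}
\begin{proof}
We use the following quantity, which up to normalization is the flux of the dilation vector field:
\[
G:=s\sin^{d-1}\phi-L\,\Omega(\phi)~.
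\]
From $s_t=c\dot\alpha/s$, $\phi_t=c/s$, $L_t=L$ and (\ref{eq:EL}), we obtain:
\begin{equation}\label{eq:G}
G_t=-(Y-d)\frac{c^2}{s}\sin^{d-1}\phi-L\,\Omega(\phi)\leq0~.
\end{equation}
By (\ref{eq:BC}), $G\to0$ as $t\downarrow t_0$, so $G\leq0$. Since $s>0$, this forces $\Lambda>0$. Consequently $G$ is negative and strictly decreasing.

\emph{The initial end.} We have $s<L\Omega(\phi)/\sin^{d-1}\phi\to0$ as $t\downarrow t_0$, so $\abs{\phi_t}\to\infty$. Since $\phi$ is bounded, $t_0$ is finite. Since $\phi$ is positive and starts from $0$, $c>0$ near $t_0$.

\emph{Changes of sign of $c$.} Note that:
\[
\Omega(\phi)\cos\phi\leq\int_0^\phi\sin^{d-1}\psi\cos\psi\,d\psi=\frac{\sin^d\phi}{d}~.
\]
At a zero of $c$, the inequality $G<0$ therefore gives $L>\max(0,d\cot\phi)$, and so $c_t=(d-1)\cot\phi-L<0$. Hence $c$ vanishes at most once, and is negative afterwards.

\emph{The terminal end.} Suppose that $t_1=\infty$. By (\ref{eq:G}), $(-G)_t\geq L\Omega\geq-G$, so $\Lambda e^t\Omega(\phi)\geq-G\geq\delta e^t$ for some $\delta>0$ and all large $t$. Thus $\phi$ stays bounded away from $0$. As $\gamma\geq0$, the function $Ye^{-t}$ is non-increasing by (\ref{eq:Yt}). So by (\ref{eq:EL}) there is $K>0$ such that for large $t$:
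\[
c_t\leq e^t\brac{K\max(c,0)-\Lambda}+K~.
\]
Now $\phi$ is eventually monotone, so $\int^\infty\abs{c}dt\leq\int^\infty\abs{\phi_t}dt<\infty$. There are therefore arbitrarily large times at which $c<\Lambda/(2K)$. From such a time on we would have $c_t\leq-1$ forever, which is absurd.

So $t_1<\infty$. If $\phi\to0$ at $t_1$ then $G\to0$ by (\ref{eq:BC}), which is impossible. Hence $\phi\to\pi$. In particular $\phi$ is not eventually decreasing, so $c$ never vanishes.
\end{proof}

On such a component we may use $\phi\in(0,\pi)$ as the variable. Derivatives in $\phi$ are denoted by primes, and we set $T:=\tan\alpha$. Since $s'=\dot\alpha$, the equations become:
\begin{equation}\label{eq:ODE}
t'=T~,\qquad s'+(d-1)s\cot\phi=Z~,\qquad Z:=L-(Y-d)c~.
\end{equation}
The function $Z$ is bounded, and by (\ref{eq:BC}):
\[
s\sin^{d-1}\phi=\int_0^\phi Z\sin^{d-1}\psi\,d\psi=-\int_\phi^\pi Z\sin^{d-1}\psi\,d\psi~.
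\]
Hence $s/\sin\phi$ is bounded, $\alpha\to0$ at both ends, and $Z$ extends continuously to $[0,\pi]$. As $\phi\to\pi$ we get $0\leq s/\sin\phi\to-Z(\pi)/d$, and then $s'\to Z(\pi)/d\leq0$ by (\ref{eq:ODE}). To summarize:
\begin{equation}\label{eq:ends}
\frac{s}{\sin\phi}\text{ and }T\text{ are bounded}~,\qquad\alpha(\pi-)=0~,\qquad\alpha'(\pi-)\leq0~.
\end{equation}

\section{Rigidity of Radial Graphs}\label{sec:rigidity}

\begin{prop}\label{prop:rigid}
If $\Lambda\geq0$, there is no solution of (\ref{eq:ODE}) on $(0,\pi)$ with $\alpha\in(0,\pi/2)$ which satisfies (\ref{eq:ends}).
\end{prop}

Throughout the next three subsections we suppose that such a solution is given. Note that $t$, and hence $Y$ and $Z$, are bounded.

\subsection{The difference of the principal curvatures}

When $d$ is an integer, the solution generates a hypersurface of revolution in $\Real^{d+1}$. Its principal curvatures are $c(1-\alpha')/r$ along the meridian and $(c-s\cot\phi)/r$ along the parallels. In particular the meridian is convex precisely where $\alpha'\leq1$. For any $d$, we consider the normalized difference of these two expressions:
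\begin{equation}\label{eq:eps}
\eps:=c\alpha'-s\cot\phi=Z-d\,s\cot\phi~.
\end{equation}
It is bounded by (\ref{eq:ends}). The following identity is a form of the Codazzi equation.

\begin{lem}
\begin{equation}\label{eq:codazzi}
\eps'+\brac{d\cot\phi+(d-1)T}\eps=s\,(\gamma+Y\alpha')~.
\end{equation}
\end{lem}
\begin{proof}
We have $L'=LT$ and $Y'=(Y-\gamma)T$, so:
\[
Z'=TZ+\gamma s+(Y-d)s\alpha'~,\qquad(s\cot\phi)'=\eps\cot\phi-s~,
\]
up to the term $-ds$ in $Z'$ which we now keep track of. Explicitly:
\[
Z'=LT-(Y-\gamma)s+(Y-d)s\alpha'=TZ-ds+\gamma s+(Y-d)s\alpha'~.
\]
Therefore $\eps'=TZ+\gamma s+(Y-d)s\alpha'-d\eps\cot\phi$. Finally, by (\ref{eq:eps}):
\[
TZ-ds\alpha'=T(\eps+ds\cot\phi)-dT(\eps+s\cot\phi)=-(d-1)T\eps~.\qedhere
\]
\end{proof}

We will compare $\eps$ with the barrier:
\[
F:=\max\brac{sT,\;Y\xi}~,\qquad\xi=\xi(\alpha):=\frac1{s^d}\int_0^\alpha\sin^{d+1}\psi\,d\psi~.
\]
Note that $d\xi/d\alpha=s-d\cdot\xi/T$. The derivative of $s^{d+1}T$ with respect to $\alpha$ is $s^{d+1}(d+2+T^2)$, and $T$ increases with $\alpha$. Integrating, we get:
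\begin{equation}\label{eq:xi}
\frac{sT}{d+2+T^2}\leq\xi\leq\frac{sT}{d+2}~.
\end{equation}
In particular $F/s$ is bounded, and so is:
\[
q:=(d-1)T-dF/s~.
\]

\subsection{Convex arcs}

\begin{lem}\label{lem:convex}
The locally Lipschitz function $X:=\eps-F$ satisfies:
\[
X'+(d\cot\phi+q)X\geq0\qquad\text{almost everywhere on }\set{\alpha'\leq1}~,
\]
with strict inequality almost everywhere on $\set{\alpha'\leq0}$.
\end{lem}
\begin{proof}
Denote the left-hand side by $\mathcal{S}$. Substitute $\eps=X+F$ in (\ref{eq:codazzi}), and in the term $dF\cot\phi$ use $\cot\phi=\alpha'/T-(X+F)/s$. This gives:
\[
\mathcal{S}=\gamma s+\brac{Ys-\frac{d\,F}{T}}\alpha'+\frac{d\,F^2}{s}-(d-1)TF-F'~.
\]
Where $Y\xi>sT$, we have $F'=(Y-\gamma)T\xi+(Ys-dF/T)\alpha'$. The terms containing $\alpha'$ cancel, leaving:
\[
\mathcal{S}=\gamma(s+T\xi)+\frac{d\,F}{s}(F-sT)>0~.
\]
Almost everywhere on $\set{Y\xi\leq sT}$, we have $F'=s(2+T^2)\alpha'$, and so:
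\[
\mathcal{S}/s=\gamma+T^2-(d+2+T^2-Y)\,\alpha'~.
\]
On this set $Y\leq d+2+T^2$ by (\ref{eq:xi}), so the right-hand side is non-increasing in $\alpha'$. At $\alpha'=1$ it equals $\gamma+Y-d-2$, which is non-negative by (\ref{eq:H}). At $\alpha'=0$ it equals $\gamma+T^2>0$.
\end{proof}

This is the only place where the critical exponent $d+2=N+1$ enters.

\subsection{Inflection points}

We have no control over $X$ along the concave arcs. None is needed, because the equation itself restores the barrier whenever such an arc ends.

\begin{lem}\label{lem:inflection}
At a point where $\alpha'=1$ and $\alpha''\leq0$, we have $X>0$.
\end{lem}
\begin{proof}
At this point $s\cot\phi=c-\eps$. Consequently $T+\cot\phi=(1/c-\eps)/s$, and the second expression in (\ref{eq:eps}) yields:
\begin{equation}\label{eq:inf1}
(d-1)\eps=Yc-L\leq Yc~.
\end{equation}
Differentiating $c\alpha'=\eps+s\cot\phi$ gives $c\alpha''-s(\alpha')^2=\eps'+\eps\cot\phi-s$. Hence by (\ref{eq:codazzi}):
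\[
0\geq c\alpha''=(\gamma+Y)s-(d-1)\eps\,(T+\cot\phi)~,
\]
and since $\gamma\geq0$:
\begin{equation}\label{eq:inf2}
(d-1)\,\eps\,(1/c-\eps)\geq Ys^2~.
\end{equation}
In particular $d>1$ and $0<\eps<1/c$. Combining (\ref{eq:inf1}) and (\ref{eq:inf2}) gives $1-c\eps\geq s^2$, that is, $\eps\leq c$.

Since $Y>d-1$, (\ref{eq:inf2}) also gives $\eps(1/c-\eps)>s^2$, which is the same as $(\eps-c)(\eps-sT)<0$. As $\eps\leq c$, we conclude that $\eps>sT$. But then $1/c-\eps<c$, and a last application of (\ref{eq:inf2}), together with (\ref{eq:xi}), shows that $\eps>YsT/(d-1)>Y\xi$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
By (\ref{eq:ends}) there is a maximal non-empty interval $(\phi_1,\pi)$ on which $\alpha'\leq1$. Set:
\[
W(\phi):=X(\phi)\,\sin^d\phi\;\exp\Big(\int_0^\phi q\Big)~.
\]
Since $X$ and $q$ are bounded, $W(0+)=W(\pi-)=0$. If $\phi_1>0$, then $\alpha'(\phi_1)=1$ and $\alpha''(\phi_1)\leq0$, so $W(\phi_1)>0$ by Lemma \ref{lem:inflection}. In either case $W(\phi_1+)\geq0$.

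By Lemma \ref{lem:convex}, $W$ is non-decreasing on $(\phi_1,\pi)$. It is not constant there, since $\alpha>0=\alpha(\pi-)$ implies that $\alpha'<0$ on some subinterval. Hence $W(\pi-)>0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:1D}]
Let $u$ be a minimizer, and set $t_*:=\inf\set{t\,;\,u(t)=1}\in(-\infty,\infty]$. We claim that $u=0$ on $(-\infty,t_*)$. Otherwise, by right-continuity, $0<u<1$ on some subinterval of $(-\infty,t_*)$, so there is a non-spherical component with $t_0<t_*$. On it $\phi\to0$ as $t\downarrow t_0$: this follows from $u(t_0)\neq1$ if $t_0$ is finite, and from Lemma \ref{lem:exist} if it is not. By Section \ref{sec:graph}, this component is a solution of the kind excluded by Proposition \ref{prop:rigid}. The claim follows.

As $v>0$, $t_*$ is finite, and $u$ jumps from $0$ to $1$ at $t_*$. Therefore $v\leq\Phi(e^{t_*})$, and:
\[
I(v)\geq\PP(u)\geq a(t_*)=I(\Phi(e^{t_*}))\geq I(v)~.
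\]
Since $I$ is strictly increasing, $v=\Phi(e^{t_*})$. This means that $u=1_{[t_*,\infty)}$ and $t_*=\log R$.
\end{proof}

Theorems \ref{thm:cone} and \ref{thm:main} are thus proved.

\begin{rem}
The cross-section $(M,\eta)$ was only used through Lemma \ref{lem:LG}. So Theorem \ref{thm:cone} also holds, with $N=n$, on the metric cone over any closed connected $(n-1)$-dimensional Riemannian manifold with $\mathrm{Ric}\geq n-2$, $n\geq3$.
\end{rem}

\section{Optimality of the Assumptions}\label{sec:sharp}

For $w=e^{-r}$ every centered sphere is stable, but the second variation vanishes on linear functions. The matter is decided at fourth order.

\begin{prop}\label{prop:fourth}
Let $\mu=w(\abs{x})dx$ on $\Real^n$ be finite outside $B_R$, with $w=e^{-r}$ near $r=R$. There are smooth perturbations $C_\delta$ of $C_0=\Real^n\setminus B_R$, of the same measure, so that:
\[
\frac{P(C_\delta)}{P(C_0)}=1+\frac{(n-1)\,R\,(R-n-1)}{4n(n+1)(n+2)}\,\delta^4+O(\delta^5)~.
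\]
\end{prop}
\begin{proof}
Let $\E$ denote averaging over $S^{n-1}$. Put $d=n-1$, $k:=d-R$ and $p(x):=(1+x)^de^{-Rx}$. The set $C=\set{r\theta\,;\,r\geq R(1+f(\theta))}$ has the measure of $C_0$ if and only if $\E\int_0^fp=0$. In that case:
\[
\frac{P(C)}{P(C_0)}=\E\Big[p(f)\sqrt{1+\abs{\nabla f}^2/(1+f)^2}-k\int_0^fp\Big]~.
\]
We have $p'-kp=-d\,x\,p/(1+x)$, and for $j=1,2$:
\[
\frac{p(x)}{(1+x)^j}=1+(k-j)x+\frac{(k-j)^2-d+j}{2}\,x^2+O(x^3)~.
\]
So up to terms of fifth order, $P(C)/P(C_0)-1$ is the average of:
\begin{multline*}
\frac{\abs{\nabla f}^2-d\,f^2}{2}+\frac{k-2}{2}f\abs{\nabla f}^2-\frac{d(k-1)}{3}f^3\\
+\frac{(k-2)^2-d+2}{4}f^2\abs{\nabla f}^2-\frac{d((k-1)^2-d+1)}{8}f^4-\frac{\abs{\nabla f}^4}{8}~.
\end{multline*}
Take $f=\delta\theta_1+\delta^2y$ with $y=\kappa(\theta_1^2-\frac1n)+h$, where $\kappa:=\frac{2n-k}{2(n+1)}$, and where the constant $h=-\frac{k}{2n}+O(\delta)$ is determined by the volume constraint. Recall that:
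\[
\abs{\nabla\theta_1}^2=1-\theta_1^2~,\qquad\E\theta_1^2=\frac1n~,\qquad\E\theta_1^4=\frac3{n(n+2)}~,
\]
and that $\theta_1$ and $\theta_1^2-\frac1n$ are eigenfunctions of $-\Delta$ with eigenvalues $d$ and $2n$. The terms of order $\delta^2$ and $\delta^3$ vanish. After an integration by parts, the coefficient of $\delta^4$ is:
\[
\frac12\E\brac{\abs{\nabla y}^2-d\,y^2}-\E\Big[y\Big(d\,\theta_1^2+\frac{k-2}{2}(1-\theta_1^2)\Big)\Big]+\frac{d(4-2k-k^2)}{8n(n+2)}~,
\]
evaluated at $h=-\frac k{2n}$. This equals:
\[
\frac{d\,k^2}{8n^2}-\frac{d(2n-k)^2}{4n^2(n+1)(n+2)}+\frac{d(4-2k-k^2)}{8n(n+2)}=\frac{d(k+2)(k-d)}{4n(n+1)(n+2)}~.
\]
Since $k+2=n+1-R$ and $k-d=-R$, the assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Choose $\beta<R_0<R<n+1$, and let $w=e^{-r}$ on $[R_0,\infty)$, so that $Y=R_0$ and $\gamma=0$ at $r=R_0$. Continue $w$ to $(0,R_0)$ by solving $Y_t=Y-\gamma$ backwards, with $\gamma=K\max(R_0-Y,0)$ and $K=\beta/(R_0-\beta)$. The resulting $w$ is $C^2$ and log-convex. As $Y=\beta$ is a stationary solution, $Y\geq\beta$ everywhere. By Proposition \ref{prop:fourth}, $\Real^n\setminus B_R$ is not a minimizer.
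\end{proof}

\begin{rem}\label{rem:weights}
For a general angular measure $\eta$, the second variation at a centered sphere is a positive multiple of $\int(\abs{\nabla f}^2-(d-\gamma)f^2)d\eta$, where $\int f\,d\eta=0$. So stability requires the spectral gap of $\eta$ to be at least $d-\gamma$. Since this gap can be arbitrarily small, the condition $\gamma\geq d$ of \cite{MR} cannot be improved if all angular weights are allowed.
\end{rem}

\section{Consequences}\label{sec:apps}

\subsection{Complemented Brunn--Minkowski inequality}

In the terminology of \cite{MR}, the next statement says that $\mu$ is one-sided complemented-concave with respect to the Euclidean ball.

\begin{cor}
Under the assumptions of Theorem \ref{thm:cone}, let $\Phi(R)=\mu(\Sigma\setminus B_R)$. For any Borel set $A\subset\Sigma$ with $0<\mu(\Sigma\setminus A)<\infty$ and any $\rho>0$:
\[
\mu(\Sigma\setminus(A+B_\rho))\leq\Phi\brac{\Phi^{-1}(\mu(\Sigma\setminus A))+\rho}~,
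\]
with equality when $A=\Sigma\cap B_R$.
\end{cor}
\begin{proof}
Denote the left-hand side by $m(\rho)$. This is a non-increasing function with $m(0+)\leq\mu(\Sigma\setminus A)$. By Remark \ref{rem:minkowski} and Theorem \ref{thm:cone}, $-m'\geq I(m)$ at every point of differentiability where $m>0$. As $\Phi'=-I\circ\Phi$, the non-decreasing function $\Phi^{-1}\circ m$ has derivative at least $1$ almost everywhere on $\set{m>0}$, and the inequality follows. The equality case is clear.
\end{proof}

\subsection{Sets of small measure}

\begin{lem}\label{lem:exterior}
Let $\mu=w(\abs{x})dx$ on $\Real^n$, with $w$ positive and continuous. Assume that on $[R_0,\infty)$, $w$ is $C^2$ and log-convex and $r^{n+1}w$ is non-increasing. Then the conclusion of Theorem \ref{thm:main} holds for all $C\subset\Real^n\setminus B_{R_0}$.
\end{lem}
\begin{proof}
Redefine $w$ on $(0,R_0)$ by solving $Y_t=Y-\gamma$ backwards, with:
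\[
\gamma=\gamma(R_0)+n\max(n+1-Y,0)~.
\]
The new density is $C^2$. Since $Y-\gamma\leq0$ when $Y=n$, we have $Y\geq n$ everywhere, and so the assumptions of Theorem \ref{thm:cone} are satisfied. The measure and the perimeter of $C$ are unaffected by the modification.
\end{proof}

For $w=e^{-r}$ the lemma applies with $R_0=n+1$, and by Proposition \ref{prop:fourth} it fails for any smaller radius.

\begin{proof}[Proof of Theorem \ref{thm:tails}]
Clearly (3) implies (2), and (2) implies (1) by the stability criterion of \cite{RCBM}. Assume (1), and choose $R_0$ as in Lemma \ref{lem:exterior}. Let $v=\mu(C)>0$ be small, and suppose that $P(C)\leq I(v)$. By the lemma, it is enough to show that $m(r):=\mu(C\cap B_r)$ vanishes at $r=R_0$. This is a standard truncation argument.

On $(0,\Phi(R_0))$ we have $I'=(Y-n+1)/r\leq K:=-(\log w)'(R_0)$. For $r\in(R_0,R_0+1)$ and $v$ small, the relative isoperimetric inequality in $B_r$ shows that the perimeter of $C$ inside $B_r$ is at least $2\kappa\,m(r)^{\frac{n-1}{n}}$, where $\kappa>0$ depends only on $\mu$ and $R_0$. Applying Lemma \ref{lem:exterior} to $C\setminus B_r$, we obtain for almost every such $r$:
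\[
I(v)-Km\leq I(v-m)\leq P(C\setminus B_r)\leq I(v)-2\kappa\,m^{\frac{n-1}{n}}+m'~.
\]
If $Kv^{1/n}\leq\kappa$, this gives $m'\geq\kappa\,m^{\frac{n-1}{n}}$. So $m(R_0)>0$ would imply $v\geq m(R_0+1)\geq(\kappa/n)^n$, which is false for small $v$.
\end{proof}

\end{document}
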